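\documentclass[12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{titlesec}
\titleformat*{\subparagraph}{\itshape}
\titlespacing*{\subparagraph}{1.5em}{0.5em}{0.5em}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lBS}{\lambda_{\mathrm{BS}}}
\newcommand{\qBF}{q^*_{\mathrm{BF}}}
\newcommand{\pv}[1]{\langle #1\rangle}

\begin{document}

\title{Counting Payments under Permanent Ostracism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Markets that run on word of mouth need traders to play their parts even after someone has cheated. Ali and Miller show that if buyers pay first, permanent ostracism with cheap talk supports as much trade as it would if truthful reporting were compulsory. This note gives a simpler proof of their theorem. Each payment to a seller is credited to at most one of her earlier deliveries. At the benchmark level of trade, no delivery earns more credit in expectation than it costs. This one count rules out every deviation by every seller, innocent or guilty.
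\end{abstract}

\section{Introduction}

A seller who cheats one customer loses others as the news spreads. She also has some control over how fast it spreads, since each further customer she cheats becomes a new source. She might therefore do best by cheating now and then, and serving customers honestly in between. To know how much trade ostracism can support, one has to answer the question: \emph{why is no mixture of working and shirking better than always working or always shirking?}

\paragraph{Model and Results:} The question arises in the networked market of \citet{AM22}, where buyers and sellers meet at random times, talk about who has cheated, and trade. Their main result, Proposition~2, is the following.\footnote{Numbering and comparisons refer to the May 2020 version, arXiv:2005.09839. Their negative result for simultaneous trade is a separate statement, which is neither used nor reproved here.}
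\begin{quote}
\textit{When buyers pay before sellers deliver, some permanent ostracism equilibrium with cheap talk reaches the level of trade that compulsory truth-telling would allow.}
\end{quote}
I prove this result for the same strategies, and for every market size, discount rate, and profile of meeting rates.

The idea is to keep accounts. When a seller, Ann, meets a buyer, Bob, look for the \emph{most recent} of her earlier meetings with buyers from which news could have reached him. Call it the sponsor of the present meeting. Bob pays only if Ann delivered at the sponsor, so credit his payment to that delivery. Because the sponsor is the most recent such meeting, the meetings that today's meeting will sponsor depend only on the future. Their expected discounted number is thus a constant, whatever Ann has done and whoever knows about it. The equation that defines the benchmark says exactly that this many payments cover the cost of one delivery. So Ann's deliveries at best break even, and she can expect no more than the payments she would collect without delivering anything. Her equilibrium strategy earns just that amount.

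\paragraph{Related Literature:} The model, the theorem, the strategies, and the argument for buyers are due to \citet{AM22}. Most of their proof concerns guilty sellers. They introduce a continuation value for each number of informed buyers and sellers, reduce one-shot deviations to an inequality between differences of these values, and prove the inequality by coupling the spread of news from four initial states. That argument adapts Lemma~1 of \citet{Ellison94}, who showed that in the contagion equilibria of \citet{Kandori92}, indifference on the equilibrium path secures incentives off it. \citet{AM13} study contagion on networks. I know of no earlier proof of the theorem that avoids this route. The proof here needs no value function, no comparison of initial states, and no one-shot deviation principle.

Two familiar ideas lie behind it. Sorting events by the last occasion on which something happened is the device used in last-exit decompositions of Markov chains. Letting future rewards exactly offset the cost of each cooperative act is the principle of belief-free equilibria \citep{Piccione02,EV02}, which \citet{Takahashi10} applies to community enforcement. Those papers design strategies to keep players indifferent. Here the strategies are given, and the accounts supply an upper bound on what a deviation can earn.

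\section{Model}

\subsection{The Setting}

There are $B\geq1$ buyers and $S\geq1$ sellers, who discount at rate $r>0$. Pairs of traders meet according to independent Poisson processes. The rate is $\lBS>0$ for a buyer and a seller, $\lambda_{\mathrm{BB}}>0$ for two buyers, and $\lambda_{\mathrm{SS}}>0$ for two sellers. A trader observes only the meetings that he or she attends.

\paragraph{Communication Stage:} Every meeting opens with cheap talk. A fair coin decides who speaks first, and each partner in turn names any set of traders.

\paragraph{Trading Stage:} If the partners are a buyer and a seller, they then trade under the \emph{buyer-first protocol}. The buyer pays some $p\geq0$, and the seller, having seen the payment, delivers a quality $q\in[0,\bar q]$. The buyer receives $q-p$ and the seller receives $p-c(q)$. The cost $c$ is strictly increasing and strictly convex with $c(0)=c'(0)=0$, and $q-c(q)$ and $c(q)/q$ are strictly increasing.

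\subsection{Solution Concept: Permanent Ostracism}

A \emph{permanent ostracism equilibrium} is a pure-strategy weak perfect Bayesian equilibrium in which each trader $i$ keeps a list $\omega^i$ of the sellers he or she deems guilty. Lists start empty, and names are never removed. Traders share their lists, except that sellers keep quiet about themselves. A buyer shuns the sellers on his list and goes on trusting the rest. The Appendix gives the formal definition.

\section{The Positive Result for One-Sided Moral Hazard}\label{sec:main}

I begin with the \emph{naive communication} benchmark. Suppose that a seller shirks for the first time at time $0$ and shirks on every buyer thereafter, while all other traders pass on the news whenever they meet. Take a buyer other than her first victim, let $T$ be the time at which she next meets him, and put
\[
v=\E\bigl[e^{-rT}\,\mathbb{I}(\text{he has not heard the news by time }T)\bigr].
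\]
(If $B=1$, put $v=0$.) Buyers are willing to trade if $p\leq q$. The seller prefers always working to always shirking if
\[
p\bigl(1+(B-1)v\bigr)\leq\bigl(p-c(q)\bigr)\bigl(1+B\lBS/r\bigr).
\]
The benchmark $\qBF>0$ is the quality at which both constraints bind, so that
\begin{equation}\label{eq:benchmark}
\frac{c(\qBF)}{\qBF}=1-\frac{1+(B-1)v}{1+B\lBS/r}.
\end{equation}
This is equation (1) of \citet{AM22}, rearranged. As in their paper, the solution is assumed to exist below $\bar q$.

From here on, write $q=\qBF$. The strategies are as follows.
\begin{enumerate}
\item Each trader announces the list he or she brought to the meeting, leaving out his or her own name. Whenever a seller is named, both partners list her.
\item A buyer pays $0$ to a seller on his list, and $q$ to any other seller.
\item A seller \emph{owes} quality $q$ if she was paid $q$, and zero otherwise. If she delivers anything other than what she owes, both partners list her.
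\item A seller is \emph{guilty} if she is on her own list, and \emph{innocent} otherwise. An innocent seller delivers what she owes. A guilty seller delivers zero.
\end{enumerate}

\begin{proposition}[Ali and Miller]\label{prop:main}
Under the buyer-first protocol, these strategies are part of a permanent ostracism equilibrium. On its path, every trade has price and quality equal to the naive communication benchmark $\qBF$.
\end{proposition}

The logic is easiest to see with one buyer. Each meeting with him then sponsors the next one, so a delivery can earn at most the next payment, which is worth $q\lBS/(r+\lBS)$. By \eqref{eq:benchmark}, that equals $c(q)$. With many buyers, a meeting may sponsor several later meetings or none, but the expected worth of their payments is still $c(q)$. An innocent seller collects all of these payments, so she is willing to work. A guilty seller may lose some of them to news already in circulation, so she is willing to shirk.

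\begin{proof}[Proof of Proposition~\ref{prop:main}]
Say that a trader \emph{conforms} if he or she follows the strategies above. Each trader $i$ believes that the others conform in the meetings that $i$ does not attend; the Appendix spells out the updating. Such a meeting only copies names that one of its participants had already listed. In a meeting that $i$ attends, any name the partner adds is listed by $i$ too. Hence, however $i$ plays, $i$ is certain that
\begin{equation}\label{eq:beliefs}
\omega^j\subseteq\omega^i\quad\text{for every trader $j$, at all times.}
\end{equation}

\subparagraph{Buyer Incentives:} A conforming seller delivers either zero or $q$, and delivers $q$ only when paid $q$. So no strategy earns a buyer more than zero in any trade. Conforming earns exactly zero: he pays only sellers who are not on his list, and by \eqref{eq:beliefs} they are innocent and deliver $q$.

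\subparagraph{Seller Incentives:} Fix a seller $s$ and a complete history at which she is to move and \eqref{eq:beliefs} holds for $i=s$. Call the present time $0$. Let $K$ be the set of other traders who now list $s$; it is empty if she is innocent. From now on the others conform, and $s$ uses an arbitrary strategy.

Call her meetings with buyers \emph{visits}, and let visit $n=1,2,\dots$ take place at time $t_n\geq0$ with buyer $b_n$. A meeting in progress with a buyer counts as visit $1$, unless he has already deviated in his payment.\footnote{\label{fn:wrong}In that case the payment is sunk, and either the buyer is in $K$, so that $s$ is guilty, or she owes zero. Either way a conforming $s$ delivers zero, which costs nothing and puts her on no new list.} Say that news \emph{can reach} visit $n$ from $(i,t)$ if $i=b_n$, or if $i$ is joined to $b_n$ by a chain of meetings that occur at increasing times in $(t,t_n)$ and do not involve $s$.

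The \emph{sponsor} of visit $n$ is the latest visit $m<n$, if there is one, such that news can reach visit $n$ from $(b_m,t_m)$. A visit is \emph{free} if it has no sponsor and news cannot reach it from $(i,0)$ for any $i\in K$. Neither notion depends on the seller's strategy. Let $f_n$, $x_n$, and $y_n$ be the indicators that visit $n$ is free, that she delivers $q$ there, and that she is paid $q$ there. Then
\begin{equation}\label{eq:path}
y_n\leq
\begin{cases}
x_m&\text{if visit $n$ has sponsor $m$,}\\
f_n&\text{if visit $n$ has no sponsor.}
\end{cases}
\end{equation}
Indeed, if $x_m=0$ then $b_m$ leaves visit $m$ with $s$ on his list, because he either listed her before paying or paid $q$ and was cheated. So whenever the right side is zero, a chain carries her name to $b_n$, from $b_m$ or from $K$.

If $s$ conforms, \eqref{eq:path} holds with equality. If she is innocent, nobody ever lists her, and every $y_n$ is $1$. If she is guilty, every $x_m$ is $0$, and she is paid at every free visit: since she does not name herself, any appearance of her name on another trader's list traces back along a chain to $K$ or to an earlier visit.

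Now sum over visits. For a sequence $z$ of indicators, write $\pv{z}=\E\sum_n e^{-rt_n}z_n$, which is at most $1+B\lBS/r$. Whether visit $m$ sponsors a later visit depends only on $b_m$ and on who meets whom after $t_m$. Meetings are Poisson and buyers are symmetric, so
\[
\rho=\E\Biggl[\,\sum_{n\text{ sponsored by }m}e^{-r(t_n-t_m)}\Biggm|\text{the complete history through visit }m\Biggr]
\]
is a constant that depends only on the primitives. That history determines $x_m$. Multiplying \eqref{eq:path} by $e^{-rt_n}$, grouping visits by sponsor, and taking expectations therefore gives
\begin{equation}\label{eq:count}
\pv{y}\leq\pv{f}+\rho\pv{x},\qquad\text{with equality if $s$ conforms.}
\end{equation}

To find $\rho$, apply this equality to a conforming innocent seller at the start of a visit. For her, $\pv{x}=\pv{y}=1+B\lBS/r$. Her free visits are the present one and those first visits with the other $B-1$ buyers that no news from an earlier visit can reach, so $\pv{f}=1+(B-1)v$. Comparing with \eqref{eq:benchmark} shows that $\rho=c(q)/q$.

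Return to the arbitrary history and strategy. The payment at visit $n$ is $qy_n$, and costs are nonnegative. By \eqref{eq:count}, the seller's expected payoff is at most
\[
q\pv{y}-c(q)\pv{x}\;\leq\;q\pv{f}+\bigl(\rho q-c(q)\bigr)\pv{x}\;=\;q\pv{f}.
\]
The right side does not depend on her strategy, and conforming attains it. Conforming is thus optimal at every history that her beliefs allow, and hence at each of her information sets.
\end{proof}

\section{Discussion}

The usual way to verify an equilibrium of this kind is to ask how the damage from one more victim changes as a seller's reputation deteriorates. The proof above never asks this. It assigns each visit a set of future payments that does not depend on her reputation at all. Her past enters the final bound only through the free visits, which she cannot influence. The inequality at the center of the original proof, that a guilty seller cannot gain by working once and shirking thereafter, is the case of this bound for one particular deviation.

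The same bound disposes of false accusations, confessions, intermediate qualities, and plans that deviate infinitely often, with no separate argument for any of them. It also holds history by history, so a seller would have no profitable deviation even if she could see exactly who had heard about her.

Finally, the count gives the benchmark a direct meaning. The ratio of cost to price at $\qBF$ is the expected discounted number of future visits at which today's trade will be the freshest news that the buyer could have about the seller.

\appendix
\titlelabel{Appendix~\thetitle\quad}
\section{Definition of Permanent Ostracism}

This appendix restates Definition~1 of \citet{AM22} for the buyer-first protocol and records the beliefs used above.

Each buyer-seller pair has a price function $p^*$ and a quality function $q^*$, both defined on sets of traders. Each state $\omega^i$ starts empty. After a communication stage with messages $m^i$ and $m^j$, trader $i$ adds the sellers in $m^i\cup m^j$. After a trading stage, $i$ adds the seller if she was paid $p^*(\omega^i)$ and did not deliver $q^*(\omega^i)$, or was paid another amount and did not deliver zero.

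\begin{definition}
An assessment is one of \emph{permanent ostracism} if, for some such functions, the following hold whenever $i$ meets $j$.
\begin{enumerate}
\item Trader $i$ sends $m^i=\omega^i\setminus\{i\}$.
\item A buyer $i$ pays a seller $j$ the amount $p^*(m^i\cup m^j)$ if $j\notin\omega^i$, and zero otherwise.
\item A seller $i$ delivers $q^*(m^i\cup m^j)$ to a buyer $j$ if $i\notin\omega^i$ and he paid $p^*(m^i\cup m^j)$, and zero otherwise.
\item At the start of each stage, $i$ is certain that $\omega^j\subseteq\omega^i$.
\end{enumerate}
\end{definition}

The strategies of Section~\ref{sec:main} satisfy the first three conditions with $p^*\equiv q^*\equiv\qBF$. Recording names as they are spoken, as I do there, yields the same states at the end of each stage.

Beliefs must also respect the true process by which news spreads. Construct trader $i$'s belief over complete histories forward in time. Between $i$'s meetings, extend it by the true law of the other traders' meetings, with conforming play. Append $i$'s own meeting times, speaking orders, and moves as they occur. When a partner makes a move, condition on its being the prescribed one if that event has positive probability, and append it. If the event has probability zero, append the move as a deviation and leave the belief about the past unchanged. Prescribed moves take finitely many values, so this is Bayes' rule wherever that rule applies. These beliefs never place a deviation in a meeting that $i$ did not attend. They therefore satisfy \eqref{eq:beliefs}, which implies the fourth condition.

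\end{document}
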